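\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ph}{\widehat{\P}}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\mathrm v}
\newcommand{\xr}{\mathrm x}
\newcommand{\Dv}{\nabla_{\xr}\vr}
\newcommand{\Cr}{\mathbb C_{\mathrm r}}
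\newcommand{\DT}{D([0,T])}
\DeclareMathOperator{\sgn}{sgn}

\title{A direct variational proof of the dual formulation\\ for hedging with price impact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouchard and Tan showed that a path-dependent option can be replicated under permanent price impact as soon as a dual volatility control problem has optimizers. We give a shorter proof under the same assumptions. The hedging equations are read off from three perturbations of an optimal law. No functional It\^o formula, measurable selection or extremal martingale measure is needed. The argument also shows that every dual optimizer yields a perfect hedge.
\end{abstract}

\section{Introduction and notations}

In the linear price impact model of \cite{BLZ1,BLZ2}, the gamma $\gamma$ of a trading strategy changes both the volatility of the stock $X$ and the value $V$ of the portfolio. If $Y$ denotes the number of shares held, replicating a covered option $\Phi$ amounts to solving, under a martingale measure,
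\begin{equation}\label{eq:intro}
d\langle X\rangle=\sigma^2(X,\gamma)dt,\quad dY=\gamma\,dX-dB,\quad dV=Y\,dX+F(X,\gamma)dt,\quad V_T=\Phi(X),
\end{equation}
with $B$ of finite variation. In that model, $\sigma=\sigma_0/(1-f\gamma)$ and $F=\frac12f\gamma^2\sigma^2$ for $f\gamma<1$, where $\sigma_0$ is the unperturbed volatility and $f>0$ measures the impact. In a smooth Markovian setting, PDE methods identify the price with the value of the control problem
\[
\sup_{\alpha}\;\E\Big[\Phi(X)-\int_0^TG_t(X,\alpha_t)dt\Big],\qquad dX=\alpha\,dW,
\]
see \cite{BLSZ}. The cost $G$ is $F$ written as a function of the volatility $a$, namely $(a-\sigma_0)^2/(2f)$ in the linear model.

Bouchard and Tan \cite[Theorem 2.12]{BT}\footnote{Numbers refer to the arXiv version of \cite{BT}.} treated general path-dependent coefficients. They proved that, if the control problem has optimizers, its value function $\vr$ is $C^{0,1}$ in the sense of Dupire, and that some optimizer solves \eqref{eq:intro} with $V=\vr(\cdot,X)$ and $Y=\Dv(\cdot,X)$. Their proof rests on three substantial tools. The first is the dynamic programming principle at stopping times. The second is a new It\^o formula for semi-concave functionals, which gives the equation for $V$. The third is the decomposition of martingale laws into extremal ones \cite{JY}, which provides an optimizer with the predictable representation property, and then the equation for $Y$. We know of no other proof. The later $C^{0,1}$-It\^o formula of \cite{BLT} bears on the second point only, and requires uniform continuity conditions that are not assumed here.

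The aim of this note is to dispense with these three tools. We fix any optimal law $\Ph$ and a bounded martingale $L$, and we perturb in three ways.
\begin{enumerate}[(a)]
\item Replace $\Ph$ by $(1+\eps L_T)\Ph$ and subtract the Girsanov drift from $X$. The volatility does not change, and the first order condition is the equation for $V$.
\item Do the same with $L$ orthogonal to $X$. The new law is again optimal, so it produces the same gradient $\Dv$. This forces the martingale part of $Y$ to be a stochastic integral with respect to $X$.
\item Replace $X$ by $X+\eps L$, with $L=\int\delta\,dX$. This identifies the integrand as $\gamma$.
\end{enumerate}
Time consistency is needed at deterministic times only, where it follows from a Lipschitz estimate.

Perturbation (a) is Bismut's proof \cite{Bismut} of the Clark--Haussmann formula \cite{Clark,Haussmann}, with optimality playing the role of the invariance of the Wiener measure. Perturbation (b) adapts the classical fact that a claim with the same price under all equivalent martingale measures is attainable \cite{Jacka}. Perturbation (c) comes from \cite{BT}, as do the two ideas behind the regularity of $\vr$: a fast splitting of the initial position and an envelope argument. Related first order conditions for laws of semimartingales can be found in \cite{CL,BB}. What appears to be new is the use of (a) and (b) to obtain \eqref{eq:intro}.

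One point of the statement in \cite{BT} needs care. The continuity of $\Dv$ holds before maturity, but it can fail at $t=T$, where $\Dv$ is just a derivative of the payoff. See Remarks \ref{rem:T} and \ref{rem:example}.

\medskip
\noindent{\bf Notations.} (i). The space $\DT$ of real c\`adl\`ag paths carries the uniform norm $\|\cdot\|$. We set $\Theta:=\{(t,\xr):\xr=\xr_{t\wedge\cdot}\}$ and $\xr\oplus_ty:=\xr+y\1_{[t,T]}$. A map $\varphi$ is non-anticipative if $\varphi(t,\xr)=\varphi(t,\xr_{t\wedge\cdot})$. Its vertical derivative $\nabla_\xr\varphi(t,\xr)$ is the derivative of $y\mapsto\varphi(t,\xr\oplus_ty)$ at $0$.

(ii). We write $\varphi\in\Cr(\Theta)$ if $\varphi(t_n,\xr^n)\to\varphi(t,\xr)$ whenever these points belong to $\Theta$, $t<T$, $t_n\ge t$, $t_n\to t$ and $\|\xr^n-\xr\|\to0$. We write $\varphi\in\Cr^{0,1}(\Theta)$ if $\varphi$ and $\nabla_\xr\varphi$ belong to $\Cr(\Theta)$. Fr\'echet derivatives on $\DT$ are required to be finite signed measures on $[0,T]$ that depend measurably on the path.

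(iii). The space $\Omega:=C([0,T])$ has canonical process $X$ and canonical filtration $\F=(\Fc_t)$. Given a law on $\Omega$, $\G=(\Gc_t)$ is the usual augmentation of $\F$. As in \cite{BT}, we use that $\F$-progressive processes are $\F$-predictable, and we identify $\G$-predictable processes with indistinguishable $\F$-predictable ones. The constant $C$ may change from line to line.

\section{The hedging problem and its dual}

\subsection{Primal problem}

We are given $x_0\in\R$, a measurable payoff $\Phi:\DT\to\R$, and measurable maps $\sigma_t(\xr,\gamma)$ and $F_t(\xr,\gamma)$ with values in $\R\cup\{\infty\}$. They are non-anticipative in $(t,\xr)$ and defined for $\gamma\in\R\cup\{-\infty\}$. By convention, $\infty\times0=0$.

\begin{definition}\label{def:hedge}
A weak solution of the hedging problem consists of a law $\P$ on $\Omega$, constants $(v_0,y_0)$ and $\F$-predictable processes $(Y,V,B,\gamma)$ with the following properties under $\P$.
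\begin{enumerate}[(i)]
\item $X$ is a martingale, $X_0=x_0$, $d\langle X\rangle_t=\sigma^2_t(X,\gamma_t)dt$, $\E^\P[\langle X\rangle_T]<\infty$, and $\int_0^T\gamma_t^2d\langle X\rangle_t<\infty$ a.s.
\item $B$ has finite variation, $V_T=\Phi(X)$ and, a.s.\ for all $t\le T$,
\[
V_t=v_0+\int_0^tF_s(X,\gamma_s)ds+\int_0^tY_sdX_s,\qquad Y_t=y_0+\int_0^t\gamma_sdX_s-B_t .
\]
\end{enumerate}
\end{definition}

\subsection{Dual problem}

\begin{assumption}\label{ass:structure}
For $a>0$, the equation $\sigma_t(\xr,\gamma)=a$ has a unique real solution $\sigma_t^{-1}(\xr,a)$. Zero volatility corresponds to $\sigma_t^{-1}(\xr,0):=-\infty$, that is, $\sigma_t(\xr,-\infty)=0$. The function $G_t(\xr,a):=F_t(\xr,\sigma_t^{-1}(\xr,a))$, $a\ge0$, is finite, and $\partial_aG_t(\xr,a)=a\,\sigma_t^{-1}(\xr,a)$ for $a>0$.
\end{assumption}

A \emph{control} is a continuous square integrable martingale $U$ on $[0,T]$, on any filtered probability space, such that $d\langle U\rangle_s=(\alpha^U_s)^2ds$ for some volatility $\alpha^U\ge0$. Let $\Pc_0$ be the set of laws of controls starting from $0$. On $\Omega$, we fix an $\F$-predictable process $\alpha\ge0$ that is a version of the volatility of $X$ under every law for which $X$ is a control. It is obtained by differentiating the pathwise quadratic variation.

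For $\xr\in\DT$ and $a\in L^2_+:=L^2([0,T];\R_+)$, put
\[
\Xi_t(\xr,a):=\Phi(\xr)-\int_t^TG_s(\xr,a_s)ds,\qquad \xr\otimes_tU:=\xr_{t\wedge\cdot}+U_{t\vee\cdot}-U_t .
\]
The dual problem is
\begin{equation}\label{eq:dual}
\vr(t,\xr):=\sup_UJ(t,\xr;U),\qquad J(t,\xr;U):=\E\big[\Xi_t(\xr\otimes_tU,\alpha^U)\big].
\end{equation}
The reward depends only on the law of $U_{(t+\cdot)\wedge T}-U_t$, which belongs to $\Pc_0$. Hence \eqref{eq:dual} is the problem of \cite{BT}. We denote by $\Pc^*_{0,x_0}$ the set of laws on $\Omega$ under which $X_0=x_0$ and $X$ is an optimal control for $(0,x_0)$.

\subsection{Main result}

The following conditions are those of \cite{BT}.
\begin{enumerate}[(H1).]
\item $\Phi$ has a Fr\'echet derivative $\lambda_\Phi(\cdot,\xr)$, and $|\lambda_\Phi|([0,T],\xr)\le C$.
\item $G$ is continuous and non-anticipative. Each $G_t$ is Fr\'echet differentiable in $(\xr,a)$, with jointly measurable derivatives $\lambda_G(\cdot,\xr;t,a)$ and $\partial_aG_t(\xr,a)$, and
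\[
|\partial_aG_t(\xr,a)|+|\lambda_G|([0,t],\xr;t,a)\le C(1+a^2).
\]
\item $a^2/C-C\le G_t(\xr,a)\le C_0(1+a^2)$ for some $C_0>0$.
\item For all $t<T$ and $M>0$, the two quantities
\[
\sup_{\xr}\big|\lambda_\Phi([t,t+h],\xr)\big|,\qquad
\sup_{\P}\E^\P\Big[\sup_{\xr}\Big|\int_{t+h}^T\lambda_G([t,t+h],\xr;s,\alpha_{s-t-h})ds\Big|\Big]
\]
tend to $0$ as $h\searrow0$. The suprema are over $\|\xr_{(t+h)\wedge\cdot}\|\le M$ and over $\P\in\Pc_0$ with $\E^\P[\int_0^T\alpha^2_sds]\le M$.
\end{enumerate}
Since $G$ is non-anticipative, $\lambda_G(\cdot,\xr;s,a)$ is carried by $[0,s]$. We define
\[
\Lambda_t(\cdot\,;\xr,a):=\lambda_\Phi(\cdot,\xr)-\int_t^T\lambda_G(\cdot,\xr;s,a_s)ds,\qquad a\in L^2_+,
\]
so that $\Lambda_t$ and $\Lambda_0$ agree on $[t,T]$. On $\Omega$, we set
\[
A_t:=\Lambda_0([0,t];X,\alpha),\qquad A_{0-}:=0,\qquad \hat\gamma_t:=\sigma_t^{-1}(X,\alpha_t).
\]
The process $A$ is not adapted in general. By (H1) and (H2), it has integrable variation under any law $\P$ for which $X$ is a control. We denote its dual predictable projection by $B^\P$, with $B^\P_{0-}:=0$.

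\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass:structure} and {\rm(H1)--(H4)} hold, and that \eqref{eq:dual} has an optimal control for every $(t,\xr)$. Then:
\begin{enumerate}[\rm(i)]
\item $\vr\in\Cr^{0,1}(\Theta)$, and $\Dv$ is bounded.
\item For every $x_0\in\R$ and every $\Ph\in\Pc^*_{0,x_0}$, a weak solution of the hedging problem is given by $\Ph$, the constants $(v_0,y_0)=(\vr,\Dv)(0,x_0)$ and the processes
\[
(Y_t,V_t,B_t,\gamma_t)=\big(\Dv(t,X),\ \vr(t,X),\ B^{\Ph}_{t-},\ \hat\gamma_t\big),\qquad t\le T.
\]
\end{enumerate}
\end{theorem}

In \cite{BT}, part (ii) is obtained for an extremal $\Ph$.

\begin{remark}\label{rem:T}
In \cite{BT}, the class $\Cr(\Theta)$ is defined through sequences $t_n\searrow t$. If the constant sequence $t_n=T$ is admitted, then (i) also asserts the continuity of $\vr(T,\cdot)=\Phi$ and of $\Dv(T,\cdot)=\lambda_\Phi(\{T\},\cdot)$. The first follows from (H1). The second is a condition on the data. It holds if $\Phi$ is continuously differentiable, but it does not follow from the assumptions, see Remark \ref{rem:example}. It plays no role in (ii).
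\end{remark}

\section{Study of the value function}

The assumptions of Theorem \ref{thm:main} hold from now on. This section proves part (i), and shows that optimal laws remain optimal after conditioning.

\subsection{A-priori estimates}

By (H1), (H2), the mean value theorem and dominated convergence, for $\xr,z\in\DT$ and $a\in L^2_+$,
\begin{align}
|\Xi_t(\xr+z,a)-\Xi_t(\xr,a)|&\le C\Big(1+\int_t^Ta_s^2ds\Big)\|z\|,\label{eq:lip}\\
\Xi_t(\xr+z,a)-\Xi_t(\xr,a)&=\int_{[0,T]}z_u\,\Lambda_t(du;\xr,a)+o(\|z\|).\label{eq:diff}
\end{align}

\begin{lemma}\label{lem:lip}
There is a constant $K$ such that, for every $(t,\xr)\in\Theta$ and every control $U$ optimal for $(t,\xr)$, the maps $J(t,\cdot\,;U)$ and $\vr(t,\cdot)$ are $K$-Lipschitz, and $|\vr(t,\xr)-\Phi(\xr)|\le K$.
\end{lemma}

\begin{proof}
Let $m:=\E[\int_t^T(\alpha^U_s)^2ds]$. Comparison with the constant control, (H1), (H3) and Doob's inequality give
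\[
-C_0T\le\vr(t,\xr)-\Phi(\xr)\le C\sqrt m+CT-m/C .
\]
This bounds $m$ and $|\vr(t,\xr)-\Phi(\xr)|$ uniformly. By \eqref{eq:lip}, the maps $J(t,\cdot\,;U)$ with $U$ optimal for some $(t,\xr)$ are uniformly Lipschitz, and $\vr(t,\cdot)$ is their supremum.
\end{proof}

The next lemma says that a very fast move has the same effect on the future reward as a jump. It is the only place where (H4) is used. Given $(t,\xr)\in\Theta$, $0<h<T-t$ and $w\in D([0,1])$, define
\[
\xr^{h,w}_u:=\xr_u+w_{\frac{u-t}{h}\wedge1}\1_{\{u\ge t\}},\qquad u\le T.
\]

\begin{lemma}\label{lem:fast}
The measures $\Lambda_0(\cdot\,;\xr,a)$ have no atom in $[0,T)$. Moreover, for $(t,\xr)\in\Theta$ with $t<T$, $w\in D([0,1])$ and any control $U$,
\[
\lim_{h\searrow0}J(t+h,\xr^{h,w};U)=J(t,\xr\oplus_tw_1;U).
\]
\end{lemma}

\begin{proof}
Fix $a\in L^2_+$, extended by $0$ after $T$, and $M\ge\int_0^Ta_s^2ds$. Apply (H4) to the law of the Gaussian martingale with volatility $a_{t+h+\cdot}$. The contribution of $s\in[t,t+h]$ to $\Lambda_t$ is at most $C\int_t^{t+h}(1+a_s^2)ds$ in absolute value. Hence
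\begin{equation}\label{eq:H4}
\lim_{h\searrow0}\ \sup_{\|\bar\xr\|\le M}\big|\Lambda_t([t,t+h];\bar\xr,a)\big|=0 .
\end{equation}
As $t<T$ and the large constant $M$ are arbitrary, this proves the first claim.

For $z\in D([0,1])$, set $z^h:=z_{(\cdot-t)/h}\1_{[t,t+h)}$. We claim that
\begin{equation}\label{eq:layer}
\Xi_t(\bar\xr+z^h,a)\to\Xi_t(\bar\xr,a)\quad\text{for all }\bar\xr\in\DT.
\end{equation}
By \eqref{eq:lip} and uniform approximation, we may assume that $z$ is a finite sum $\sum_jc_j\1_{[0,r_j)}$ with $r_j\in(0,1]$. By the mean value theorem, the difference of the two sides of \eqref{eq:layer} is then $\sum_jc_j\Lambda_t([t,t+r_jh);\bar\xr+\theta_hz^h,a)$ for some $\theta_h\in[0,1]$. It tends to $0$ by \eqref{eq:H4} and the absence of atoms.

Now fix a path of $U$, and take $\bar\xr:=(\xr\oplus_tw_1)\otimes_tU$ and $z:=w-w_1$. Then
\[
\big\|\xr^{h,w}\otimes_{t+h}U-(\bar\xr+z^h)\big\|\le\sup_{t\le u\le t+h}|U_u-U_t|\to0 .
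\]
Together with \eqref{eq:lip}, \eqref{eq:layer} and (H3), this shows that $\Xi_{t+h}(\xr^{h,w}\otimes_{t+h}U,\alpha^U)\to\Xi_t(\bar\xr,\alpha^U)$ a.s. These variables are dominated by $C(1+\|\xr\|+\|w\|+\|U\|+\langle U\rangle_T)$, so their expectations converge.
\end{proof}

\subsection{$\Cr^{0,1}(\Theta)$-regularity}

\begin{proposition}\label{prop:reg}
We have $\vr\in\Cr^{0,1}(\Theta)$ and $|\Dv|\le K$. For every control $U$ that is optimal for $(t,\xr)$,
\begin{equation}\label{eq:env}
\Dv(t,\xr)=\E\big[\Lambda_0([t,T];\xr\otimes_tU,\alpha^U)\big].
\end{equation}
\end{proposition}

\begin{proof}
At $t=T$, \eqref{eq:env} follows from $\vr(T,\cdot)=\Phi$. Fix $(t,\xr)\in\Theta$ with $t<T$.

\emph{Step 1: semi-concavity.} Let $y>0$, let $W$ be a Brownian motion, and let $U^\pm$ be optimal for $(t,\xr\oplus_t(\pm y))$, these three processes being independent. The bounded continuous martingale $Z_r:=y\,\E[\sgn(W_1)\,|\,W_r]$, $r\le1$, goes from $0$ to $\pm y$. Its bracket is absolutely continuous, and $\E[\langle Z\rangle_1]=y^2$. Consider the control that equals $Z_{(\cdot-t)/h}$ on $[t,t+h]$ and then follows the increments of $U^\pm$ on $\{Z_1=\pm y\}$. By (H3),
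\[
\vr(t,\xr)\ge\sum_\pm\E\big[J(t+h,\xr^{h,Z};U^\pm)\1_{\{Z_1=\pm y\}}\big]-C_0(h+y^2).
\]
Lemma \ref{lem:fast}, applied to each path of $Z$, and bounded convergence yield
\[
\vr(t,\xr)\ge\tfrac12\vr(t,\xr\oplus_ty)+\tfrac12\vr(t,\xr\oplus_t(-y))-C_0y^2 .
\]
Since $\xr$ is arbitrary, the continuous map $y\mapsto\vr(t,\xr\oplus_ty)-C_0y^2$ is midpoint concave, hence concave.

\emph{Step 2: differentiability.} Let $U$ be optimal for $(t,\xr)$. The map $y\mapsto J(t,\xr\oplus_ty;U)$ lies below $y\mapsto\vr(t,\xr\oplus_ty)$ and touches it at $0$. By \eqref{eq:lip} and \eqref{eq:diff}, it is differentiable at $0$, and its derivative is the right-hand side of \eqref{eq:env}. A concave function touched from below by a differentiable one is differentiable at the contact point, with the same derivative. Step 1 thus gives \eqref{eq:env}, and also
\begin{equation}\label{eq:parab}
\vr(t,\xr\oplus_ty)\le\vr(t,\xr)+y\,\Dv(t,\xr)+C_0y^2,\qquad y\in\R.
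\end{equation}
The bound $|\Dv|\le K$ comes from Lemma \ref{lem:lip}.

\emph{Step 3: continuity.} Let $(t_n,\xr^n)\in\Theta$ satisfy $t_n\ge t$, $t_n\to t$ and $\|\xr^n-\xr\|\to0$. Apply Lemma \ref{lem:fast} with $w=y\1_{\{1\}}$, for which $\xr^{h,w}=\xr\oplus_{t+h}y$, and with $U$ optimal for $(t,\xr\oplus_ty)$. In view of Lemma \ref{lem:lip}, we get
\begin{equation}\label{eq:lsc}
\liminf_n\vr(t_n,\xr^n\oplus_{t_n}y)\ge\vr(t,\xr\oplus_ty),\qquad y\in\R.
\end{equation}
On the other hand, staying still on $[t,t_n]$ shows that
\[
\vr(t,\xr)\ge\vr(t_n,\xr)-C_0(t_n-t)\ge\vr(t_n,\xr^n)-K\|\xr^n-\xr\|-C_0(t_n-t).
\]
Hence $\vr(t_n,\xr^n)\to\vr(t,\xr)$. Let $p$ be a cluster point of the bounded sequence $\Dv(t_n,\xr^n)$. Writing \eqref{eq:parab} at $(t_n,\xr^n)$ and using \eqref{eq:lsc}, we find $\vr(t,\xr\oplus_ty)\le\vr(t,\xr)+py+C_0y^2$ for all $y$. Therefore $p=\Dv(t,\xr)$.
\end{proof}

The following example is not used in the sequel.

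\begin{remark}\label{rem:example}
Take the linear model with $\sigma_0=f=1$, so that $G=\frac12(a-1)^2$. Let $\Phi(\xr)=\phi(\xr_T)$, where $\phi(u)=u^2\sin(1/u)$ and $\phi(0)=0$. Then $|\phi'|\le3$ and (H1)--(H4) hold, but $\Dv(T,\xr)=\phi'(\xr_T)$ is discontinuous.

Optimal controls do exist. For $t<T$, write $dU=\alpha^UdW$ on an extension of the space, and set $S:=\xr_t+U_T-U_t$ and $\Delta:=W_T-W_t$. By It\^o's isometry, for every $q\in\R$,
\[
J(t,\xr;U)=\E\big[\phi(S)-\tfrac12(S-q-\Delta)^2\big]+\tfrac12(q-\xr_t)^2 .
\]
The largest maximizer $g(z)$ of $u\mapsto\phi(u)-\frac12(u-z)^2$ is non-decreasing in $z$, and $|g(z)-z|\le3$. We can thus choose $q$ such that $\E[g(q+\Delta)]=\xr_t$. The Brownian martingale closed by $g(q+\Delta)$ has a non-negative integrand. It maximizes the bracket above pointwise, and is therefore optimal.
\end{remark}

\subsection{Time consistency}

\begin{lemma}\label{lem:cond}
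For every $\P\in\Pc^*_{0,x_0}$ and $t\le T$, $\P$-a.s.,
\[
\vr(t,X)=\E^\P[\Xi_t(X,\alpha)\,|\,\Gc_t],\qquad\Dv(t,X)=\E^\P[A_T-A_{t-}\,|\,\Gc_t].
\]
\end{lemma}

\begin{proof}
The case $t=T$ is clear. For $t<T$, let $(\P_\omega)$ be a regular conditional distribution of $\P$ given $\Fc_t$. Martingales remain martingales after $t$ under almost every $\P_\omega$ \cite[Theorem 1.2.10]{SV}. So, for a.e.\ $\omega$, $X_{t\vee\cdot}$ is a control under $\P_\omega$, and $X=\omega\otimes_tX$. It follows that $j:=\E^\P[\Xi_t(X,\alpha)|\Fc_t]\le\vr(t,X)$.

Let $U$ be a control independent of $X$. The process equal to $X\otimes_tU$ on $\{J(t,X;U)>j\}\in\Fc_t$, and to $X$ elsewhere, is a control. Its reward from $(0,x_0)$ is $\vr(0,x_0)+\E^\P[(J(t,X;U)-j)^+]$. Hence $j\ge J(t,X;U)$ a.s. Take $U$ optimal for $(t,\omega^k)$, where $(\omega^k)_k$ is dense in $\Omega$. By Lemma \ref{lem:lip}, $j\ge\vr(t,X)-2K\|X-\omega^k\|$ for all $k$, and so $j=\vr(t,X)$.

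Thus $\P_\omega$ is optimal for $(t,\omega)$ for a.e.\ $\omega$. By \eqref{eq:env}, both identities hold with $\Fc_t$ in place of $\Gc_t$. Write them at $s>t$, condition on $\Gc_t$, and let $s\searrow t$. Dominated convergence gives the result, by Lemma \ref{lem:lip}, Proposition \ref{prop:reg} and the equality $A_t=A_{t-}$ from Lemma \ref{lem:fast}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Part (i) is Proposition \ref{prop:reg}. For part (ii), fix $\Ph\in\Pc^*_{0,x_0}$. We work under $\Ph$ in the filtration $\G$, with c\`adl\`ag martingales. Let $v_0,y_0,V,Y,B$ be as in the theorem, and set $\xi:=\Xi_0(X,\alpha)$, so that $\E[\xi]=v_0$. The processes $V$ and $Y$ are $\F$-adapted and right-continuous, hence $\F$-predictable, and $Y$ is bounded. Integrals with respect to $dA$ are over $[0,T]$.

\subsection{Replication of the payoff}

\begin{proposition}\label{prop:V}
We have $\xi=v_0+\int_0^TY_tdX_t$ a.s.
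\end{proposition}

\begin{proof}
Let $L$ be a bounded martingale with $\E[L_T]=0$, and set $R:=\langle L,X\rangle$. Assume first that the total variation of $R$ is bounded by a constant. For small $|\eps|$, the probability $\Q^\eps:=(1+\eps L_T)\Ph$ has its density in $[\frac12,\frac32]$. By Girsanov's theorem \cite[Theorem III.3.11]{JS},
\[
X^\eps:=X-\eps\int_0^\cdot\frac{dR_t}{1+\eps L_{t-}}
\]
is a continuous $\Q^\eps$-local martingale with bracket $\langle X\rangle$. This bracket is $\Q^\eps$-integrable, so $X^\eps$ is a control under $\Q^\eps$, with volatility $\alpha$ and $X^\eps_0=x_0$. Consequently,
\[
\eps\longmapsto\E\big[(1+\eps L_T)\,\Xi_0(X^\eps,\alpha)\big]
\]
is maximal at $0$. Since $\|X^\eps-X+\eps R\|\le C\eps^2$, \eqref{eq:lip} and \eqref{eq:diff} allow us to differentiate under the expectation. This gives the first equality in
\begin{align*}
\E[L_T\xi]=\E\Big[\int R_u\,dA_u\Big]&=\E\Big[\int_0^T(A_T-A_{t-})dR_t\Big]\\
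&=\E\Big[\int_0^TY_t\,dR_t\Big]=\E\Big[L_T\int_0^TY_tdX_t\Big].
\end{align*}
The second is Fubini's theorem. The third is Lemma \ref{lem:cond}, as $R$ is adapted and absolutely continuous. The last is It\^o's isometry.

For a general $L$, stop it when the total variation of $R$ reaches $n$ and let $n\to\infty$. The two extreme terms converge by dominated convergence. Thus $\xi-\int_0^TY_tdX_t$ is orthogonal to every bounded centered random variable. It is therefore equal to its mean $v_0$.
\end{proof}

\subsection{Dynamics of the strategy}

\begin{proposition}\label{prop:Y}
We have $\int_0^T\hat\gamma_t^2d\langle X\rangle_t<\infty$ and $Y=y_0+\int_0^\cdot\hat\gamma_tdX_t-B$ on $[0,T]$, a.s.
\end{proposition}

\begin{proof}
\emph{Step 1: the martingale part of $Y$.} By Lemma \ref{lem:fast}, $\bar A_t:=A_{t-}$ is continuous, and $A$ has a single possible jump, $A_T-\bar A_T=Y_T$. The dual predictable projection of $\bar A$ is $B=(B^{\Ph}_{t-})_{t\le T}$. This means that $B$ is predictable and that $\E[\int H\,d\bar A]=\E[\int H\,dB]$ for bounded predictable $H$. Moreover, $B$ is continuous because $\bar A$ is, and $\E[\int L_{u-}dB_u]=\E[L_TB_T]$ for every bounded martingale $L$, see \cite[Chapter VI]{DM}.

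By Lemma \ref{lem:cond}, $Y_t=\E[Y_T+B_T-B_t\,|\,\Gc_t]$, so $\Mc:=Y+B$ is a martingale. For any bounded martingale $L$,
\begin{equation}\label{eq:pairing}
\E\Big[\int L_u\,dA_u\Big]=\E\Big[L_TY_T+\int_0^TL_{u-}d\bar A_u\Big]=\E[L_T\Mc_T].
\end{equation}
The Kunita--Watanabe decomposition \cite[Theorem III.4.11]{JS} reads
\[
\Mc=y_0+\int_0^\cdot\beta_tdX_t+N,
\]
where $\beta$ is predictable, $\int_0^T\beta_t^2d\langle X\rangle_t<\infty$, and $N$ is a local martingale with $N_0=0$ and $\langle N,X\rangle=0$. We have to show that $N=0$ and $\beta=\hat\gamma$.

Let $\tau\le T$ be a stopping time up to which $B$ and $\int\beta\,dX$ are bounded. Since $Y$ is bounded, so are $\Mc_{\tau\wedge\cdot}$ and $N_{\tau\wedge\cdot}$. By continuity, some sequence of such times is eventually equal to $T$, so it is enough to argue on $[0,\tau]$.

\emph{Step 2: $N=0$.} Let $L:=N_{\tau\wedge\cdot}$ and $0\le s<t\le T$. For small $\eps>0$, set $\Q:=(1+\eps(L_t-L_s))\Ph$. Its density process is bounded and orthogonal to $X$, so $X$ is still a control under $\Q$. By Proposition \ref{prop:V}, $\E^\Q[\xi]=v_0$, that is, $\Q\in\Pc^*_{0,x_0}$. Lemma \ref{lem:cond} therefore applies to both $\Q$ and $\Ph$. As these laws agree on $\Gc_s$,
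\[
\E^\Q[A_T-A_{s-}]=\E^\Q[Y_s]=\E[Y_s]=\E[A_T-A_{s-}].
\]
In other words, $\E[(L_t-L_s)(A_T-A_{s-})]=0$. Summing over a partition $0=t_0<\dots<t_n=T$ gives
\[
\E\Big[\int L_{\pi(u)}\,dA_u\Big]=0,\qquad\text{where }\pi:=t_{i+1}\text{ on }[t_i,t_{i+1})\text{ and }\pi(T):=T.
\]
Let the mesh tend to $0$. Since $L$ is bounded and right-continuous, $\E[\int L_udA_u]=0$. By \eqref{eq:pairing},
\[
0=\E[N_\tau\Mc_T]=\E[N_\tau\Mc_\tau]=\E[N_\tau^2].
\]

\emph{Step 3: $\beta=\hat\gamma$.} Fix $n\ge1$ and set
\[
\delta:=\sgn(\beta-\hat\gamma)\,\1_{\{0<\alpha\le n\}}\1_{[0,\tau]},\qquad L:=\int_0^\cdot\delta_tdX_t .
\]
By a further localization of $\tau$, we may assume that $L$ is bounded. For $|\eps|<1$, $X+\eps L$ is a control with volatility $(1+\eps\delta)\alpha$. Hence $\eps\mapsto\E[\Xi_0(X+\eps L,(1+\eps\delta)\alpha)]$ is maximal at $0$. The volatility is modified only where $\alpha\le n$, so (H1) and (H2) bound the difference quotients by a multiple of $1+\langle X\rangle_T$. Differentiating at $0$ and using $\partial_aG_t(X,\alpha_t)=\alpha_t\hat\gamma_t$ on $\{\alpha_t>0\}$, we obtain
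\[
\E\Big[\int L_u\,dA_u\Big]=\E\Big[\int_0^T\delta_t\alpha_t\,\partial_aG_t(X,\alpha_t)dt\Big]=\E\Big[\int_0^T\delta_t\hat\gamma_t\,d\langle X\rangle_t\Big].
\]
By \eqref{eq:pairing}, the left-hand side is also $\E[L_\tau\Mc_\tau]=\E[\int_0^T\delta_t\beta_td\langle X\rangle_t]$. Therefore
\[
\E\Big[\int_0^\tau|\beta_t-\hat\gamma_t|\1_{\{0<\alpha_t\le n\}}d\langle X\rangle_t\Big]=0 .
\]
Removing the localization and letting $n\to\infty$, we get $\beta=\hat\gamma$, $d\Ph\times d\langle X\rangle$-a.e.
\end{proof}

\subsection{Verification of the hedging conditions}

By Assumption \ref{ass:structure}, $\sigma_t(X,\hat\gamma_t)=\alpha_t$ and $F_t(X,\hat\gamma_t)=G_t(X,\alpha_t)$. Since $X$ is a control starting from $x_0$, Proposition \ref{prop:Y} gives condition (i) of Definition \ref{def:hedge} and the equation for $Y$, with $B$ predictable and of finite variation. By Lemma \ref{lem:cond} and Proposition \ref{prop:V},
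\[
V_t-\int_0^tF_s(X,\hat\gamma_s)ds=\E[\xi\,|\,\Gc_t]=v_0+\int_0^tY_sdX_s .
\]
This holds a.s.\ for each $t$, hence a.s.\ for all $t$ by right-continuity. Finally, $V_T=\vr(T,X)=\Phi(X)$. The proof of Theorem \ref{thm:main} is complete.\qed

\end{document}
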